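\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Baire}{\mathbb{B}}
\newcommand{\Cantor}{2^{\mathbb{N}}}
\newcommand{\Nodes}{2^{<\mathbb{N}}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\Fc}{\mathbf{FAN}_{c}}
\newcommand{\Fp}{\mathbf{FAN}_{\Pi^0_1}}
\newcommand{\UCT}{\mathbf{UCT}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\WKL}{\mathbf{WKL}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\CatE}{\mathcal{E}}
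\newcommand{\Xtr}{X_{\mathrm{tr}}}
\newcommand{\Xfn}{X_{\mathrm{fn}}}
\newcommand{\wt}{\mathrm{wt}}

\title[Uniform continuity and the fan theorems]{A forcing relation that separates uniform continuity from the fan theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The uniform continuity theorem for real-valued functions follows constructively from the fan theorem for monotone $\Pi^0_1$ bars, and it implies the fan theorem for $c$-bars.
We prove that neither implication can be reversed, even over intuitionistic set theory with dependent choice and Markov's principle.
The models combine Kripke forcing with a local operator whose covers may freeze a set of arbitrarily small measure.
We also prove that weak K\"onig's lemma implies the fan theorem for monotone $\Pi^0_1$ bars, which strictly strengthens the known implication to uniform continuity.
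\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Separation by local operators and forcing}
Constructive reverse mathematics compares principles that classical logic cannot tell apart, and it depends on a supply of countermodels.
Local operators on toposes are one source of these.
For example, operators given by oracles are used in \cite{KKKN} to separate several hierarchies of logical principles.
Nakata \cite{Nakata} combines local operators with Kripke forcing, recovers the sheaf realizability of de Jongh and Goodman, and separates semi-classical axioms of arithmetic.

That translation is confined to first-order formulas.
Its author recalls the application of related models to the fan theorem \cite{LR}, and proposes sheaf toposes as a guide to higher types \cite[Sections~1.3, 4.6 and 7]{Nakata}.
Here we work in a sheaf topos from the start and apply it to a question about the fan theorem.

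\subsection{Uniform continuity and the fan theorems}
The uniform continuity theorem $\UCT$ says that pointwise continuous real functions on Cantor space, or equivalently on $[0,1]$, are uniformly continuous.
It is not provable in Bishop's constructive mathematics, which is why Bishop builds uniformity into the definition of continuity.
Its strength is therefore a basic question of the subject.

Berger \cite{Berger} showed that the version for $\N$-valued functions is equivalent to the fan theorem for $c$-bars, $\Fc$.
For real-valued functions one has the bounds
\begin{equation}\label{eq:chain}
\Fp\ \Longrightarrow\ \UCT\ \Longrightarrow\ \Fc ,
\end{equation}
where $\Fp$ is the fan theorem for monotone $\Pi^0_1$ bars; see \cite{DL} and the survey \cite{DienerCRM}.
Lubarsky and Diener \cite{LD} proved with Kripke models of $\IZF$ that $\Fc$ does not imply $\Fp$.
So at least one arrow in \eqref{eq:chain} is strict over $\IZF$.
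To our knowledge, neither arrow has been individually decided.

\subsection{Contributions}
We prove that both arrows are strict.
Write $\DC$ for dependent choice and $\MP$ for Markov's principle.
We construct two nondegenerate Grothendieck toposes, both satisfying $\DC$, $\MP$ and every true sentence of first-order arithmetic.
\begin{enumerate}
\item The first satisfies $\UCT$ and $\lnot\Fp$ (Theorem~\ref{thm:first}).
\item The second satisfies $\Fc$ and $\lnot\UCT$ (Theorem~\ref{thm:second}).
\end{enumerate}
Since $\DC$ holds, the separations apply to Bishop's mathematics with its usual choice principles.
In particular, uniform continuity for $\N$-valued functions does not even imply that pointwise continuous real functions on $[0,1]$ are bounded.

We also prove that weak K\"onig's lemma $\WKL$ implies $\Fp$, given countable choice (Theorem~\ref{thm:WKL}).
Diener \cite{DienerWKL} proved that $\WKL$ implies $\UCT$, and by (1) the new conclusion is strictly stronger.

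Both models come from one construction.
A bar, or a real function, is kept as a parameter that can still be perturbed.
To say where a given path meets the bar, or how the function behaves near a given point, we promise not to perturb the parameter on one small cylinder.
Countably many such promises can be made with small total measure, and this yields $\DC$.
The difference between $\Fc$ and $\UCT$ then becomes topological.
An instance of $\Fc$ produces a locally constant integer.
An instance of $\UCT$ produces continuous real quantities, from which an integer must still be chosen.
This choice is possible in the first model.
It is impossible in the second, whose parameters behave like the points of Erd\H{o}s space.

Several ingredients have earlier sources.
Sites of topological spaces are a standard tool for intuitionistic analysis \cite{HM}, and convergent sequences serve as test objects in Johnstone's topos \cite{Johnstone}.
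Closure of covers under countable towers is the idea behind replete toposes \cite{BS}.
The generic $\Pi^0_1$ bar, from which nodes may be withdrawn arbitrarily late, is in the spirit of \cite{LD}.
Proposition~\ref{prop:erdos} adapts Erd\H{o}s's proof that nonempty clopen sets of rational points in Hilbert space are unbounded \cite{Erdos}, using a greedy choice as in Ekeland's principle \cite{Ekeland}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the principles and the notation.
Section~\ref{sec:forcing} defines the forcing relation and verifies $\DC$ and $\MP$.
Section~\ref{sec:bars} studies bars in an arbitrary model of this kind.
Section~\ref{sec:separation} contains the two separations, and Section~\ref{sec:WKL} treats weak K\"onig's lemma.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The models are constructed in classical set theory with choice.
A \emph{node} is an element of $\Nodes$.
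We write $u\subseteq v$ if $v$ extends $u$, $|u|$ for the length of $u$, and $\alpha|n$ for the initial segment of $\alpha$ of length $n$.
The cylinder above $u$ is $[u]\subseteq\Cantor$, and $\hat u$ is the point $u000\cdots$.
Let $\mu$ be the uniform measure on $\Cantor$.
The \emph{weight} of a set $E$ of nodes is
\[\wt(E)=\sum_{u\in E}2^{-|u|}.\]
Sets of nodes carry the product topology, so $E_k\to E$ means that for each node $u$ we eventually have $u\in E_k\Leftrightarrow u\in E$.

Let $\Baire=\N^{\N}$.
Nodes and rationals are coded by numbers, and $\Baire$ is identified with $\Baire\times\N$, $\Baire\times\Baire$ and $\Baire^{\N}$.
Let $\Nbar=\N\cup\{\infty\}$ be the one-point compactification of $\N$.
A \emph{sequence} in a space $Y$ will mean a convergent sequence together with its limit, that is, a continuous map $k\mapsto y_k$ from $\Nbar$ to $Y$.
The phrase ``for large $k$'' includes $k=\infty$.

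\subsection{Principles}
A set $B$ of nodes is \emph{monotone} if it is closed under extension.
It is a \emph{bar} if $\forall\alpha\in\Cantor\,\exists n\,(\alpha|n\in B)$.
A monotone bar is \emph{uniform} if it contains all nodes of some length.
Below, $d$ and $a$ range over $\N$-valued functions.
\begin{itemize}
\item $\Fc$: every bar of the form $\{u\mid\forall v\supseteq u\ d(v)=0\}$ is uniform.
\item $\Fp$: every monotone bar of the form $\{u\mid\forall s\ d(u,s)=0\}$ is uniform.
\item $\UCT$: every pointwise continuous $F\colon\Cantor\to\R$ is uniformly continuous.
\item $\WKL$: every decidable binary tree with nodes of all lengths has a path.
\item $\MP$: if $\lnot\forall n\ a(n)=0$, then $\exists n\ a(n)\neq0$.
\item $\DC$: every total relation on a set has an infinite chain starting at any given element.
\end{itemize}
Under $\DC$ the Cauchy and Dedekind reals coincide.
The following published results are used only to restate our theorems.

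\begin{remark}\label{rem:known}
In Bishop's mathematics, $\Fc$ is equivalent to uniform continuity of all pointwise continuous maps $\Cantor\to\N$ \cite{Berger}, and to the anti-Specker property of $[0,1]$ \cite{BB}.
Bridges and Diener \cite{BD} prove that the following are equivalent:
\begin{enumerate}
\item every pointwise continuous map from a compact metric space to a metric space is uniformly continuous;
\item every pointwise continuous map $[0,1]\to\R$ is bounded.
\end{enumerate}
Our $\UCT$ is a case of (1).
It implies (2), because binary expansion is a continuous map $\Cantor\to[0,1]$ with dense image.
\end{remark}

\subsection{Sheaf semantics}
We use the Kripke--Joyal semantics of sheaves on a site \cite[Section~VI.7]{SGL}.
The natural numbers object $N$ is the constant sheaf.
Its sections are locally numerals, a quantifier $\forall n$ can be tested on numerals, and a section of $A^N$ is an $\N$-indexed family of sections of $A$.

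Every Grothendieck topos carries a model of $\IZF$ in which statements about numbers, functions and reals keep their meaning \cite{Fourman}.
A set of this model at an object $Y$ of the site determines a sheaf on the slice over $Y$.
Thus the model satisfies $\DC$ if all these slices do.

\section{A forcing relation with small frozen sets}\label{sec:forcing}

\subsection{Stages}

\begin{definition}
A \emph{parameter space} is a subspace $X\subseteq\Baire$ together with a class of sequences in $X$, called \emph{tame}, and a relation ``the tame sequence $(x_k)$ \emph{spares} the node $u$''.
We require the following.
\begin{enumerate}[(P1)]
\item Constant sequences are tame and spare every node.
\item Neither notion is affected by changing finitely many terms $x_k$ with $k<\infty$.
\item If $(x_k)$ is tame and $\kappa\colon\Nbar\to\Nbar$ is continuous, then $(x_{\kappa(k)})$ is tame.
\end{enumerate}
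\end{definition}

A tame sequence is an admissible perturbation of its limit.
It spares $u$ when it eventually leaves the parameter unchanged above $u$.
We fix a parameter space $X$ until the end of Section~\ref{sec:bars}.

\begin{definition}
A \emph{stage of level $\ell\in\N$} is a subspace $Y\subseteq X^{\ell}\times\Baire$.
The first $\ell$ coordinates of a point are its \emph{parameters}.
A \emph{morphism} from a stage of level $\ell'$ to a stage of level $\ell\leq\ell'$ is a continuous map preserving the first $\ell$ parameters.
There are no morphisms if $\ell'<\ell$.

A sequence in a stage is \emph{tame}, or \emph{spares} $u$, if each of its $\ell$ sequences of parameters does.
\end{definition}

Stages form a small category.
They are separable, metrizable and zero-dimensional.
Morphisms preserve tameness and sparing.
Morphisms between stages of the same level also reflect these properties of a convergent sequence.

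\subsection{Covers}

\begin{definition}
Let $E$ assign a set of nodes $E(y)$ to each point $y$ of a stage, or of $X$.
A tame sequence $(y_k)$ is \emph{$E$-compliant} if it spares every node that belongs to $E(y_k)$ for all large $k$, including $k=\infty$.
\end{definition}

In particular, a tame sequence that spares every node of $E(y_\infty)$ is $E$-compliant.

\begin{definition}\label{def:cover}
Let $\eta\geq0$.
A morphism $p\colon Z\to Y$ between stages of the same level is an \emph{$\eta$-cover} if the following hold.
\begin{enumerate}[(C1)]
\item Every tame sequence in $Y$ is the image under $p$ of a sequence in $Z$.
\item There are a function $s\colon Y\to Z$ with $ps=\mathrm{id}$ and an assignment $E$ with $\wt(E(y))\leq\eta$ for all $y$, such that
\[s(y_k)\to s(y_\infty)\quad\text{and}\quad E(y_k)\to E(y_\infty)\]
for every $E$-compliant sequence $(y_k)$.
\end{enumerate}
The functions $s$ and $E$ need not be continuous.
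\end{definition}

We think of $E(y)$ as the set of nodes that have been frozen in order to keep the choice $s(y)$.

\begin{lemma}\label{lem:covers}
\begin{enumerate}
\item Identities are $0$-covers.
If $g\colon Y\to\N$ is eventually constant with value $g(y_\infty)$ along every tame sequence $(y_k)$, then the projection from its graph to $Y$ is a $0$-cover.
\item The pullback of an $\eta$-cover along any morphism is an $\eta$-cover.
\item If $(Y_i)$ is a countable clopen partition of $Y$ and each $Z_i\to Y_i$ is an $\eta$-cover, then $\coprod_iZ_i\to Y$ is an $\eta$-cover.
\item Let $Z_0=Y$, let $Z_{i+1}\to Z_i$ be $\eta_i$-covers, and let $\sum_i\eta_i\leq\eta$.
Then $\varprojlim Z_i\to Y$ is an $\eta$-cover.
In particular, the composite of an $\eta$-cover and an $\eta'$-cover is an $(\eta+\eta')$-cover.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take the evident section and $E(y)=\emptyset$.
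The section lifts every tame sequence.

(2) Let $f\colon Y'\to Y$ be a morphism and $p\colon Z\to Y$ an $\eta$-cover with data $s,E$.
The fibre product $Y'\times_YZ$ is a stage of the same level as $Y'$.
If $(y'_k)$ is tame and $(z_k)$ lifts $(fy'_k)$, then the pairs $(y'_k,z_k)$ lift $(y'_k)$.
For (C2), use $y'\mapsto(y',sfy')$ and $E\circ f$.
This works because $f$ sends $(E\circ f)$-compliant sequences to $E$-compliant ones.

(3) Define $s$ and $E$ piecewise.
All but finitely many terms of a sequence lie in the piece containing its limit.
By (P2), we may replace the other terms by the limit and apply (C1) and (C2) on that piece.
The replaced terms can then be lifted by $s$.

(4) For (C1), lift a tame sequence through the tower one step at a time.
For (C2), let $s_i,E_i$ be the data of the $i$th cover.
Put $y^0=y$ and $y^{i+1}=s_i(y^i)$, and define
\[s(y)=(y^i)_{i\in\N},\qquad E(y)=\bigcup_iE_i(y^i).\]
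Then $\wt(E(y))\leq\eta$.
Let $(y_k)$ be $E$-compliant, and suppose that $y^i_k\to y^i_\infty$.
The sequence $(y^i_k)_k$ has the same parameters as $(y_k)$, and $E_i(y^i)\subseteq E(y)$.
Hence it is $E_i$-compliant, which gives $y^{i+1}_k\to y^{i+1}_\infty$ and $E_i(y^i_k)\to E_i(y^i_\infty)$.
By induction, $s(y_k)\to s(y_\infty)$.

A node $u$ can occur in a value of $E_i$ only if $\eta_i\geq2^{-|u|}$, and this holds for only finitely many $i$.
Therefore $E(y_k)\to E(y_\infty)$ as well.
A composite of two covers is the limit of a tower continued by identities.
\end{proof}

\begin{definition}
A sieve $S$ on $Y$ is \emph{covering} if, for every $\eta>0$, there are an $\eta$-cover $p\colon Z\to Y$ and a countable clopen partition $(Z_i)$ of $Z$ such that every restriction $p|_{Z_i}$ belongs to $S$.
\end{definition}

\begin{lemma}
The covering sieves form a Grothendieck topology.
\end{lemma}
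\begin{proof}
Maximal sieves are covering by Lemma~\ref{lem:covers}~(1), and stability follows from Lemma~\ref{lem:covers}~(2).
For transitivity, let $S$ be covering and let $f^*R$ be covering for every $f\in S$.
Given $\eta>0$, choose an $\eta/2$-cover $p\colon Z\to Y$ with pieces $p|_{Z_i}\in S$.
Choose an $\eta/2$-cover of each $Z_i$ with pieces in $(p|_{Z_i})^*R$.
By Lemma~\ref{lem:covers}~(3) and (4), these assemble to an $\eta$-cover of $Y$ with pieces in $R$.
\end{proof}

We write $\CatE_X$ for the resulting topos of sheaves.

\subsection{The forcing relation}
Implication and universal quantification have their Kripke clauses, ranging over all morphisms into a stage.
The local operator acts as follows.

\begin{lemma}\label{lem:forcing}
Let $Y$ be a stage.
\begin{enumerate}
\item $Y\Vdash\bot$ if and only if $Y$ is empty.
\item If for every $\eta>0$ there is an $\eta$-cover $Z\to Y$ with $Z\Vdash\varphi$, then $Y\Vdash\varphi$.
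\item $Y\Vdash\exists a\in A\ \varphi(a)$ if and only if for every $\eta>0$ there are an $\eta$-cover $Z\to Y$ and $a\in A(Z)$ with $Z\Vdash\varphi(a)$.
\item Continuous maps $Y\to\N$ and $Y\to\Baire$ define sections of $N$ and $N^N$, which we call \emph{continuous}.
For every $\eta>0$, every section of $N$ or $N^N$ becomes continuous on some $\eta$-cover.
\item A $\Pi^0_1$ formula whose free variables are assigned continuous sections is forced at $Y$ if and only if it is true at every point of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because covers are surjective, and (2) is the local character of forcing.

A clopen partition generates a covering sieve, and a stage mapping into two different pieces is empty.
So sections over the pieces always glue.
Together with (2), this turns the usual clause for $\exists$ into (3).

Gluing numerals shows that a continuous map $Y\to\N$ defines a section of $N$, and a continuous map $Y\to\Baire$ is a family of such maps.
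Conversely, a section of $N$ is a numeral on each member of a covering sieve, so it is continuous on some $\eta$-cover.
For a section of $N^N$, treat its values in succession by $\eta2^{-i-1}$-covers and apply Lemma~\ref{lem:covers}~(4).
This proves (4).

For (5), substitute numerals for the universally quantified variables.
The finitely many values inspected by the matrix are constant on the pieces of a clopen partition.
On each nonempty piece the matrix is therefore forced exactly when it is true.
\end{proof}

By (2) and (4), a statement about all numbers or all functions need only be checked for continuous sections, at every stage.
For a continuous section $a$, we write $a_y$ for its value at the point $y$.

\subsection{Dependent choice and Markov's principle}

\begin{theorem}\label{thm:base}
The topos $\CatE_X$ is nondegenerate.
It satisfies $\MP$ and every true sentence of first-order arithmetic, and $\DC$ holds over every stage.
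\end{theorem}
\begin{proof}
Nondegeneracy follows from Lemma~\ref{lem:forcing}~(1).
Induction on formulas shows that a true arithmetical sentence is forced everywhere, and a false one only at empty stages.

For $\MP$, let $a$ be continuous and $Y\Vdash\lnot\forall n\ a(n)=0$.
If $a_y$ were identically zero, the one-point stage $\{y\}$ would force $\bot$.
So the least $n$ with $a_y(n)\neq0$ exists for every $y$.
It depends continuously on $y$ and is the required witness.

For $\DC$, let $A$ be a sheaf over $Y$, let $a_0\in A(Y)$, and let $Y\Vdash\forall a\,\exists b\ R(a,b)$.
Fix $\eta>0$ and put $Z_0=Y$.
By Lemma~\ref{lem:forcing}~(3), choose successively $\eta2^{-i-1}$-covers $Z_{i+1}\to Z_i$ and $a_{i+1}\in A(Z_{i+1})$ with $Z_{i+1}\Vdash R(a_i,a_{i+1})$.
The restrictions of the $a_i$ to $\varprojlim Z_i$ form an $R$-chain starting at $a_0$.
This limit is an $\eta$-cover of $Y$, and $\eta$ was arbitrary.
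Hence $Y$ forces that such a chain exists.
\end{proof}

\section{Bars in the models}\label{sec:bars}

\subsection{Uniformity along tame sequences}
Condition (C1) makes every forced bar uniform along each tame sequence.

\begin{lemma}\label{lem:uniform}
Let $B(u)$ be a $\Pi^0_1$ formula whose other free variables are continuous sections over $Y$.
Suppose that the set $B_y$ it defines at each point $y$ is monotone, and that $Y$ forces $B$ to be a bar.
Then for every tame sequence $(y_k)$ there is $m$ such that every $B_{y_k}$, for $k\leq\infty$, contains all nodes of length $m$.
\end{lemma}
\begin{proof}
The second projection of the stage $Y\times\Cantor$ is a continuous section $\alpha$ of $2^N$.
By Lemma~\ref{lem:forcing}~(3)--(5), there are a $1$-cover $p\colon Z\to Y\times\Cantor$ and a continuous $n\colon Z\to\N$ such that
\[p(z)=(y,\alpha)\quad\Longrightarrow\quad\alpha|n(z)\in B_y .\]
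If the conclusion fails, there are $k_i\in\Nbar$ and nodes $u_i\notin B_{y_{k_i}}$ with $|u_i|\to\infty$.
By compactness we may assume that $(k_i)$ converges in $\Nbar$ and $(\hat u_i)$ converges in $\Cantor$.
By (P3), the points $(y_{k_i},\hat u_i)$ form a tame sequence, so (C1) lifts it to a sequence $(z_i)$.
For large finite $i$ we have $n(z_i)=n(z_\infty)\leq|u_i|$.
Thus an initial segment of $u_i$ belongs to $B_{y_{k_i}}$, contrary to monotonicity.
\end{proof}

\begin{theorem}\label{thm:fanc}
$\CatE_X\models\Fc$ for every parameter space $X$.
\end{theorem}
\begin{proof}
Let $d$ be continuous on $Y$, and let $Y$ force that $\{u\mid\forall v\supseteq u\ d(v)=0\}$ is a bar.
Let $g(y)$ be the least $m$ such that $d_y$ vanishes on all nodes of length at least $m$.
It exists by Lemma~\ref{lem:uniform}, applied to a constant sequence.

Along any tame sequence $(y_k)$, the same lemma gives one $m$ that works for every $k$.
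There are finitely many shorter nodes, and on these $d_{y_k}$ agrees with $d_{y_\infty}$ for large $k$.
Hence $g(y_k)=g(y_\infty)$ for large $k$.

By Lemma~\ref{lem:covers}~(1), the graph of $g$ is a $0$-cover of $Y$.
On this graph $g$ is continuous, and by Lemma~\ref{lem:forcing}~(5) it is forced to be a uniform bound.
\end{proof}

\subsection{Generic bars}
The next lemma is the reason for allowing frozen sets.

\begin{lemma}\label{lem:generic}
Let a $\Pi^0_1$ formula in $x$ and $u$ define a monotone set $B_x$ for every $x\in X$.
Suppose that every tame sequence $(x_k)$ has the following properties.
\begin{enumerate}[(i)]
\item There is $m$ such that every $B_{x_k}$, for $k\leq\infty$, contains all nodes of length $m$.
\item If $(x_k)$ spares $u$, then for large $k$ the sets $B_{x_k}$ and $B_{x_\infty}$ contain the same extensions of $u$.
\end{enumerate}
Then every stage forces that $B_x$ is a bar, for each of its parameters $x$.
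\end{lemma}
\begin{proof}
It suffices to consider a stage $Y$, one of its parameters $x(y)$, and a continuous $\alpha\colon Y\to\Cantor$.
For $m\in\N$, put
\[Z_m=\{(y,n)\in Y\times\N\mid n\geq m\text{ and }\alpha_y|n\in B_{x(y)}\}.\]
This stage forces $\alpha|n\in B_x$.
We show that its projection to $Y$ is a $2^{-m}$-cover, which proves the lemma by Lemma~\ref{lem:forcing}~(3).

By (i), every tame sequence lifts with a constant second coordinate.
This gives (C1).
For (C2), let $n(y)$ be the least $n$ with $(y,n)\in Z_m$, and put
\[s(y)=(y,n(y)),\qquad E(y)=\{\alpha_y|m\}.\]
Let $(y_k)$ be $E$-compliant.
For large $k$, the paths $\alpha_{y_k}$ and $\alpha_{y_\infty}$ agree up to length $n(y_\infty)\geq m$.
Thus $E(y_k)=E(y_\infty)$ for large $k$, and the sequence spares $\alpha_{y_\infty}|m$.
By (ii), $n(y_k)=n(y_\infty)$ for large $k$.
\end{proof}

\subsection{Selectors}
To refute a principle, we use a fresh parameter and condition (C2).

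\begin{definition}
Let $\theta(x,n)$ be a $\Pi^0_1$ formula.
An \emph{$\eta$-selector} for $\theta$ consists of a function $M\colon X\to\N$ and an assignment $E$ of sets of nodes to the points of $X$ such that:
\begin{enumerate}
\item $\theta(x,M(x))$ holds and $\wt(E(x))\leq\eta$ for every $x\in X$;
\item $M(x_k)\to M(x_\infty)$ and $E(x_k)\to E(x_\infty)$ along every $E$-compliant sequence.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:selector}
Suppose that $\theta$ has no $\eta$-selector for some $\eta>0$.
Let $\varphi$ be a sentence such that every stage forces $\varphi\to\exists n\ \theta(x,n)$ for each of its parameters $x$.
Then $\CatE_X\models\lnot\varphi$.
\end{lemma}
\begin{proof}
Suppose that a nonempty stage $Y$ of level $\ell$ forces $\varphi$, and choose $y\in Y$.
Regard $W=\{y\}\times X$ as a stage of level $\ell+1$, with last parameter $x\in X$.
It maps to $Y$, so $W\Vdash\exists n\ \theta(x,n)$.

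Apply Lemma~\ref{lem:forcing}~(3) and (4), each with $\eta/2$.
We obtain an $\eta$-cover $Z\to W$ and a continuous $n\colon Z\to\N$ such that $\theta(x(z),n(z))$ holds at every point.
Let $s,E$ be the data from (C2).
By (P1), tameness and sparing in $W$ are the same as in $X$.
So $n\circ s$ and $E$ form an $\eta$-selector, a contradiction.
\end{proof}

\section{Separations}\label{sec:separation}

\subsection{Uniform continuity without the $\Pi^0_1$ fan theorem}
The parameters of the first model are enumerations of finite trees.

\begin{definition}
Let $\Xtr$ consist of the functions $x\colon\Nodes\times\N\to\{0,1\}$ such that each set $\{u\mid x(u,s)=1\}$ is closed under initial segments and
\[T_x=\{u\mid\exists s\ x(u,s)=1\}\]
is finite.
A sequence $(x_k)$ is \emph{tame} if the lengths of the nodes in $\bigcup_kT_{x_k}$ are bounded.
It \emph{spares} $u$ if, for large $k$, the trees $T_{x_k}$ and $T_{x_\infty}$ contain the same extensions of $u$.
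\end{definition}

Conditions (P1)--(P3) are immediate.

\begin{proposition}\label{prop:notfan}
$\CatE_{\Xtr}\models\lnot\Fp$.
\end{proposition}
\begin{proof}
Let $B_x=\{u\mid\forall s\ x(u,s)=0\}$ be the complement of $T_x$.
It satisfies the hypotheses of Lemma~\ref{lem:generic}, so it is forced to be a bar.
The statement
\[\forall u,v,s\,\bigl(u\subseteq v\land x(u,s)=0\to x(v,s)=0\bigr)\]
is $\Pi^0_1$ and true at every point, so $B_x$ is also forced to be monotone.
By Lemma~\ref{lem:selector}, it remains to show that the formula ``$T_x$ has no node of length $n$'' has no $1/2$-selector.

Suppose that $M,E$ is one, and fix $x\in\Xtr$.
Since $\wt(E(x))\leq1/2$, some $\gamma\in\Cantor$ has no initial segment in $E(x)$.
Obtain $x_k$ from $x$ by setting $x_k(\gamma|i,k)=1$ for all $i\leq M(x)$.
Then $x_k\to x$, and
\[T_{x_k}=T_x\cup\{\gamma|i\mid i\leq M(x)\}\]
for every finite $k$.
This sequence is tame and spares every node of $E(x)$.
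Hence $M(x_k)=M(x)$ for large $k$.
But $T_{x_k}$ contains a node of length $M(x)$, a contradiction.
\end{proof}

To verify $\UCT$, we need to make integer choices continuously along tame sequences.

\begin{lemma}\label{lem:zerodim}
Let $Y$ be a stage for $\Xtr$, covered by sets $U_0,U_1,\dots$.
Suppose that every tame sequence with limit in $U_n$ eventually lies in $U_n$.
Then there is $g\colon Y\to\N$ such that $y\in U_{g(y)}$ for all $y$, and $g(y_k)\to g(y_\infty)$ along every tame sequence.
\end{lemma}
\begin{proof}
Let $Y_H$ be the set of points all of whose parameters $x$ have no node of length $H$ in $T_x$, and put $Y_{-1}=\emptyset$.
These sets are closed, increase with $H$, and exhaust $Y$.
The tame sequences are exactly the sequences lying in some $Y_H$.
Since $Y_H$ is metrizable, each $U_n\cap Y_H$ is open in $Y_H$.

Suppose that $g$ has been defined on $Y_{H-1}$ and is continuous there.
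Every $y\in Y_H$ has a clopen neighbourhood $V$ in $Y_H$ and a number $n$ such that $V\subseteq U_n$ and $g=n$ on $V\cap Y_{H-1}$.
Indeed, if $y\in Y_{H-1}$, take $n=g(y)$ and $V$ small enough.
Otherwise take any $n$ with $y\in U_n$, and choose $V\subseteq U_n$ disjoint from $Y_{H-1}$.

Countably many of these neighbourhoods cover $Y_H$.
Make them disjoint by removing the earlier ones from each, and let $g$ take the associated number on each piece.
This extends $g$ continuously to $Y_H$.
The union of the extensions is the required function.
\end{proof}

\begin{proposition}\label{prop:uct}
$\CatE_{\Xtr}\models\UCT$.
\end{proposition}
\begin{proof}
Let $Y$ force that $F\colon 2^N\to\R$ is pointwise continuous.
Countable choice gives rationals $q(v,i)$ with $|q(v,i)-F(\hat v)|\leq2^{-i}$.
By Lemma~\ref{lem:forcing}~(2)--(4), we may assume that $q$ is a continuous section over $Y$.
The inequalities $|q(v,i)-q(v,i')|\leq2^{-i}+2^{-i'}$ hold at every point.
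Therefore $r_y(v)=\lim_iq_y(v,i)$ exists, and it is continuous in $y$ for each $v$.

For $j\in\N$, let $B^j(u)$ be the $\Pi^0_1$ formula
\[\forall v,w\supseteq u\ \forall i\quad|q(v,i)-q(w,i)|\leq2^{-j}+2^{1-i}.\]
Internally, it says that $|F(\hat v)-F(\hat w)|\leq2^{-j}$ for all $v,w\supseteq u$.
At a point $y$, it says the same of $r_y$.
It is monotone, and pointwise continuity of $F$ makes it a bar.

Let $(y_k)$ be tame.
By Lemma~\ref{lem:uniform}, for each $j$ there is $m$ such that
\[|r_{y_k}(v)-r_{y_k}(v|m)|\leq2^{-j}\qquad(k\leq\infty,\ |v|\geq m).\]
On the finitely many nodes of length at most $m$, the functions $r_{y_k}$ converge to $r_{y_\infty}$.
It follows that they are bounded and converge uniformly on $\Nodes$.
Hence the quantity
\[o_n(y)=\sup\{\,|r_y(v)-r_y(w)|\mid v,w\text{ extend a common node of length }n\,\}\]
satisfies $o_n(y_k)\to o_n(y_\infty)$.
Applying Lemma~\ref{lem:uniform} to constant sequences also gives $\lim_no_n(y)=0$ for every $y$.

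Fix $j$ and apply Lemma~\ref{lem:zerodim} to the sets $U_n=\{y\mid o_n(y)<2^{-j}\}$.
The graph of the resulting function $g$ is a $0$-cover.
It forces $B^j(u)$ for all $u$ of length $g$, so $Y$ forces that such a length exists.
Internally, $F(\alpha)$ is the limit of the values $F(\widehat{\alpha|n})$.
Thus $|F(\alpha)-F(\beta)|\leq2^{-j}$ whenever $\alpha$ and $\beta$ agree up to that length.
\end{proof}

Theorem~\ref{thm:base} and the two propositions give the first separation.

\begin{theorem}\label{thm:first}
The nondegenerate topos $\CatE_{\Xtr}$ satisfies $\DC$, $\MP$, $\UCT$ and $\lnot\Fp$.
\end{theorem}

\subsection{The $c$-fan theorem without uniform continuity}
The parameters of the second model are continuous functions, presented by their values on a dense set.

\begin{definition}
Let $\Xfn$ consist of the functions $x\colon\Nodes\to\Q$ for which there is a continuous $f_x\colon\Cantor\to\R$ with $f_x(\hat v)=x(v)$ for all $v$.
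It carries the product topology, with $\Q$ discrete.
A sequence $(x_k)$ is \emph{tame} if $f_{x_k}\to f_{x_\infty}$ uniformly.
It \emph{spares} $u$ if $f_{x_k}=f_{x_\infty}$ on $[u]$ for large $k$.
\end{definition}

Again (P1)--(P3) are immediate.
The next proposition shows that the conclusion of Lemma~\ref{lem:zerodim} fails for this space, even when small sets may be frozen.

\begin{proposition}\label{prop:erdos}
The formula $\forall v\ x(v)\leq n$ has no $1/4$-selector on $\Xfn$.
\end{proposition}
\begin{proof}
Suppose that $M,E$ is such a selector.
Fix $x_0\in\Xfn$, and put
\[U=\{x\mid M(x)=M(x_0)\},\qquad h(x)=\int f_x\,d\mu .\]
On $U$ we have $f_x\leq M(x_0)$, so $h$ is bounded above there.
Write $\|\cdot\|$ for the supremum norm.
For $x,x'\in U$, call the passage from $x$ to $x'$ an \emph{$n$-step} if
\begin{enumerate}[(a)]
\item $\|f_{x'}-f_x\|\leq2\,(h(x')-h(x))$;
\item $x'(v)=x(v)$ whenever $|v|\leq n$;
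\item $f_{x'}=f_x$ on $[u]$ whenever $u\in E(x)$ and $|u|\leq n$.
\end{enumerate}
Steps do not decrease $h$.
Every $(n+1)$-step is an $n$-step, and staying at $x$ is an $n$-step.
Let $R_n(x)\subseteq U$ be the set of points reachable from $x$ by finitely many $n$-steps.

\emph{A greedy sequence.}
Given $x_n$, put $\sigma_n=\sup\{h(x)\mid x\in R_n(x_n)\}$, and choose $x_{n+1}\in R_n(x_n)$ with $h(x_{n+1})>\sigma_n-4^{-n}$.
Concatenate nonempty chains of $n$-steps from $x_n$ to $x_{n+1}$ into one list $y_0,y_1,\dots$.
For each $n$, all but finitely many of its steps are $n$-steps, and all but finitely many $y_k$ belong to $R_n(x_n)$.

By (a) and the upper bound on $h$, the functions $f_{y_k}$ converge uniformly.
By (b), each value $y_k(v)$ is eventually constant.
So $(y_k)$ is a tame sequence with a limit $y\in\Xfn$.
If $u\in E(y_k)$ for all large $k$, then (c) shows that the restriction of $f_{y_k}$ to $[u]$ is eventually independent of $k$.
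Hence $(y_k)$ is $E$-compliant.
It follows that
\[y\in U,\qquad E(y_k)\to E(y),\qquad h(y)>\sigma_n-4^{-n}\quad\text{for all }n.\]
In particular, $(y_k)$ spares every node of $E(y)$.

\emph{One further step.}
For each $n$, choose a clopen set $A_n$ with $\mu(A_n)\geq2/3$ that misses
\begin{itemize}
\item the cylinders $[u]$ with $u\in E(y)$ and $|u|\leq n$, and
\item the finitely many points $\hat v$ with $|v|\leq n$.
\end{itemize}
This is possible because $\wt(E(y))\leq1/4$.
Define $z_n\in\Xfn$ by
\[f_{z_n}=f_y+2^{-n}\mathbf{1}_{A_n}.\]
Then $(z_n)$ is a tame sequence with limit $y$, and it spares every node of $E(y)$.
Hence $z_n\in U$ for large $n$.
Fix such an $n\geq1$.
We have
\begin{equation}\label{eq:gain}
\|f_{z_n}-f_y\|=2^{-n},\qquad h(z_n)-h(y)\geq\tfrac23\,2^{-n}>4^{-n}.
\end{equation}

We claim that, for all sufficiently large finite $k$, the passage from $y_k$ to $z_n$ is an $n$-step.
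By \eqref{eq:gain}, inequality (a) is strict with $y$ in place of $y_k$, so it holds for large $k$.
For (b), we eventually have $y_k(v)=y(v)=z_n(v)$ whenever $|v|\leq n$.
For (c), the sets $E(y_k)$ and $E(y)$ eventually contain the same nodes of length at most $n$.
On the cylinders above these finitely many nodes, we eventually have $f_{y_k}=f_y=f_{z_n}$.
This proves the claim.

Thus $z_n\in R_n(x_n)$.
But \eqref{eq:gain} gives $h(z_n)>h(y)+4^{-n}>\sigma_n$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:second}
The nondegenerate topos $\CatE_{\Xfn}$ satisfies $\DC$, $\MP$, $\Fc$ and $\lnot\UCT$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:base} and \ref{thm:fanc}, only $\lnot\UCT$ remains.
For each $j$, consider the monotone $\Pi^0_1$ set
\[B^j_x=\{u\mid\forall v,w\supseteq u\ \ |x(v)-x(w)|\leq2^{-j}\}.\]
A uniformly convergent sequence of continuous functions on $\Cantor$, together with its limit, is uniformly equicontinuous.
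This gives condition (i) of Lemma~\ref{lem:generic}.
Condition (ii) follows from the definition of sparing.
Hence every stage forces that all the sets $B^j_x$ are bars, for each of its parameters $x$.

Now argue internally.
For every $\alpha$, the numbers $x(\alpha|n)$ form a Cauchy sequence.
Let $F(\alpha)$ be its limit.
If $\alpha|n\in B^j_x$ and $\beta|n=\alpha|n$, then $|F(\alpha)-F(\beta)|\leq2^{-j}$.
So $F$ is pointwise continuous.
The true $\Pi^0_1$ statement $\forall v\ x(v0)=x(v)$ is forced, and it gives $F(\hat v)=x(v)$.

If $\UCT$ holds, then $F$ is uniformly continuous and therefore bounded.
Thus $\UCT$ implies $\exists n\,\forall v\ x(v)\leq n$.
Proposition~\ref{prop:erdos} and Lemma~\ref{lem:selector} now give $\lnot\UCT$.
\end{proof}

Passing to the associated models of set theory and using Remark~\ref{rem:known}, we obtain the following.

\begin{corollary}\label{cor:main}
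Over $\IZF+\DC+\MP$, even with all true sentences of first-order arithmetic added, both implications in \eqref{eq:chain} are strict.
More specifically:
\begin{enumerate}
\item uniform continuity of all pointwise continuous maps from compact metric spaces to metric spaces does not imply $\Fp$;
\item neither uniform continuity of all pointwise continuous maps $\Cantor\to\N$ nor the anti-Specker property of $[0,1]$ implies that all pointwise continuous maps $[0,1]\to\R$ are bounded.
\end{enumerate}
\end{corollary}

\section{Weak K\"onig's lemma}\label{sec:WKL}

In the first model, a node can be withdrawn from the bar after a path has been chosen.
Weak K\"onig's lemma lets a path anticipate such an event, an idea also found in \cite{DienerWKL}.
We show that two rounds of this suffice to prove $\Fp$.
The argument in this section is constructive.

We use $\WKL$ in the following form.
Let $C_0,C_1,\dots$ be decidable conditions on $\alpha\in\Cantor$, each inspecting an initial segment of a given length.
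If any finitely many of them can be satisfied together, then all of them can.
To see this, apply $\WKL$ to the tree of nodes $u$ satisfying every $C_i$ with $i\leq|u|$ that inspects at most $|u|$ digits.

\begin{theorem}\label{thm:WKL}
$\WKL$ and countable choice for numbers imply $\Fp$.
\end{theorem}
\begin{proof}
Let $B=\{u\mid\forall s\ d(u,s)=0\}$ be a monotone bar.
Put
\[T_s=\{u\mid\exists v\supseteq u\ \exists t\leq s\ (|v|\leq s\land d(v,t)\neq0)\}.\]
These are increasing, decidable, finite trees.
A node belongs to $B$ exactly when it belongs to no $T_s$.
Let $h_s$ be the number of nonempty levels of $T_s$, which is nondecreasing in $s$.

\emph{First round.}
Fix a node $v$.
For each $s$, impose the following condition on $\alpha$: if $s$ is the first index with $v\in T_s$, then $\alpha$ extends the leftmost longest node of $T_s$.
At most one condition is nontrivial, so $\WKL$ gives an $\alpha$ satisfying all of them.
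Choose $n$ with $\alpha|n\in B$.
If $v$ first appears in $T_s$, then $\alpha|n\notin T_s$ gives $h_s\leq n$.

By countable choice, there is a function $v\mapsto n_v$ providing such a bound for every node.
Let $H(k)$ be the maximum of $k$ and the numbers $n_v$ with $|v|\leq k$.
Then
\begin{equation}\label{eq:settle}
h_s>H(k),\quad|v|\leq k,\quad v\in T_t\qquad\Longrightarrow\qquad v\in T_s .
\end{equation}
Indeed, the first index $t_0$ at which $v$ appears satisfies $h_{t_0}\leq H(k)<h_s$, so $t_0<s$.

\emph{Second round.}
For all $s$ and $k$, impose the condition
\[h_s>H(k)\quad\Longrightarrow\quad\alpha|k\in T_s .\]
Consider finitely many of these conditions, discarding those with false antecedent.
If any remain, choose a pair $(s,k)$ among them with $k$ largest.
Since $h_s>k$, there is a node $u\in T_s$ of length $k$.
For every remaining pair $(s',k')$, we have $u|k'\in T_s$, and hence $u|k'\in T_{s'}$ by \eqref{eq:settle}.
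So $\hat u$ satisfies the chosen conditions.

By $\WKL$, some $\alpha$ satisfies all the conditions.
Choose $n$ with $\alpha|n\in B$.
Then $\alpha|n\notin T_s$ for every $s$, so $h_s\leq H(n)$ for every $s$.
Therefore $B$ contains all nodes of length $H(n)$.
\end{proof}

In Bishop's mathematics, $\WKL$ is equivalent to the lesser limited principle of omniscience \cite{Ishihara}.
That principle therefore implies $\Fp$ as well.

\section{Conclusion}

The uniform continuity theorem is equivalent to neither of the fan theorems that bound it.
In the presence of dependent choice we have
\[\WKL\ \Longrightarrow\ \Fp\ \Longrightarrow\ \UCT\ \Longrightarrow\ \Fc ,\]
and the last two implications are strict.

Our models use a local operator and Kripke forcing, but no realizers.
We have not extended the $\mathbb{P}$-realizability of \cite{Nakata} to finite types, and it would be interesting to reproduce the two separations in such an extension.
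We also leave open whether they persist when decidable bar induction is added to the base theory.

\end{document}
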